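# The Artin groups of types $E_6$, $E_7$, $E_8$ and $F_4$ have no Dehornoy structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Dehornoy structure orders an Artin group by comparing the length of an alternating normal form with a power of the Garside element. We prove that no such structure exists in types $E_6$, $E_7$, $E_8$ and $F_4$, whatever the parabolic subgroups and the central Garside element.

## Introduction

The Dehornoy ordering of the braid group $B_n$ [6] can be read on the splitting of a positive braid into factors that lie alternately in two copies of $B_{n-1}^+$ [4, 7]. Fromentin and Paris [11] derived from this a sign criterion: if the splitting of $\beta$ has $b$ factors, then $\Delta_n^{-t}\beta$ is $\sigma_{n-1}$-negative exactly when $t\geqslant b-1$. Unlike $\sigma$-positivity, this criterion can be stated in any Artin group of spherical type. Arcis and Paris [1] speak of a *Dehornoy structure* when it defines an invariant ordering. They gave two sufficient conditions, called A and B, and verified them in types $A_n$ and $I_2(m)$.

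The existence of Dehornoy structures in the other types was left open. Fromentin and Godelle [10] recently proved that Condition A usually holds and that Condition B usually fails. They point out that the conditions are only sufficient, and ask whether Condition B can be relaxed so as to produce new structures. We show that no relaxation can succeed in the four exceptional Weyl types of rank at least $4$.

**Theorem.** *An Artin group of type $E_6$, $E_7$, $E_8$ or $F_4$, with its classical monoid, has no Dehornoy structure.*

The proof uses the criterion of [11] in reverse. In a Dehornoy structure, the number of factors of a splitting tells how many powers of $\Delta$ an element exceeds. Its growth rate is therefore a translation number, and must be additive on commuting elements. This gives linear relations that can be tested in the Coxeter group. They exclude everything except one pair of parabolic subgroups of $E_7$, for which we use a surface. We also determine the Dehornoy structures of type $A$. We do not decide whether types $B$, $D$, $H_3$ and $H_4$ have one, and the theorem says nothing about left-orderability itself.

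Section 1 contains the definitions. In Section 2 we compute the length of the splitting for certain elements, called chains. Section 3 establishes the linear relations. We apply them to the simply laced types in Section 4, and treat the remaining case of $E_7$ in Section 5. Section 6 deals with $F_4$, and the last section with a question in type $B_3$.

## 1. Dehornoy structures

In this section we fix the notation and recall the definition of [1].

Consider a connected Coxeter graph of spherical type, with vertex set $S$. Let $W$, $M$ and $G$ be its Coxeter group, Artin monoid and Artin group. For $X\subseteq S$, we denote by $W_X$, $M_X$, $G_X$ the subgroups and submonoid generated by $X$, by $w_X$ the longest element of $W_X$, and by $\Omega_X$ its lift to $M_X$. We put $\Omega=\Omega_S$, and fix a power $\Delta=\Omega^p$, $p\geqslant1$, that is central in $G$.

We use the following facts from [3]. The monoid $M$ embeds in $G$ and is a lattice for left and for right divisibility. Conjugation by $\Omega_X$ induces an involution $s\mapsto s^*$ of $X$, so $\Omega_X^2$ is central in $G_X$. The divisors of $\Omega$ are called *simple*. The positive words representing a simple element are the reduced words of its image in $W$. For each $g$ in $G$, both $g\Delta^k$ and $g^{-1}\Delta^k$ lie in $M$ for large $k$. A *left* (resp. *right*) *descent* of $a\in M$ is a generator that left (resp. right) divides $a$.

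A *covering* is a pair $(S_1,S_2)$ of proper subsets of $S$ whose union is $S$. We write $M_i$, $G_i$ for $M_{S_i}$, $G_{S_i}$. The vertices outside $S_1$ are called *red*, those outside $S_2$ *blue*, and the others *uncoloured*. A subset of $S$ is *bicoloured* if it contains both colours.

Every $a$ in $M$ has a greatest right divisor in $M_i$, its *$M_i$-tail*.

**Definition 1.1** [7, 1]**.** The *splitting* of $a\neq1$ is the decomposition $a=a_b\cdots a_1$, with $a_b\neq1$, in which $a_k$ is the $M_1$-tail of $a_b\cdots a_k$ for odd $k$ and its $M_2$-tail for even $k$. The *breadth* of $a$ is $b$, and its *depth* is $\operatorname{dpt}(a)=\lfloor b/2\rfloor$. We put $\operatorname{dpt}(1)=0$.

Each element of $G$ is uniquely written $a\Delta^{-k}$, where $k\in\mathbb Z$ and $a\in M$ is not divisible by $\Delta$.

**Definition 1.2** [1]**.** This element is *negative* if $k\geqslant1$ and $\operatorname{dpt}(a)<\operatorname{dpt}(\Delta^k)$. The covering is a *Dehornoy structure* if the set $N$ of negative elements satisfies
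$$NN\subseteq N,\qquad G_1NG_1\subseteq N,\qquad G=N\sqcup G_1\sqcup N^{-1}.$$

In that case we obtain a $G$-invariant total order on $G/G_1$ by declaring $gG_1<hG_1$ when $h^{-1}g$ is negative. Let $o$ be the coset $G_1$. No element of $M$ is negative, so $ao\geqslant o$ for all $a$ in $M$. Moreover, if $a\in M$ is not divisible by $\Delta$ and $k\geqslant1$, then
$$ao<\Delta^ko\iff \operatorname{dpt}(a)<\operatorname{dpt}(\Delta^k).\tag{1}$$

## 2. Chains

We now describe elements whose depth can be computed in $W$. In this section the covering is arbitrary.

The number of *changes* of a positive word is the number of pairs of adjacent letters of different colours, once the uncoloured letters are erased. For $a$ in $M$, let $c(a)$ be the least number of changes of a word representing $a$.

**Definition 2.1.** A *link* is a simple element with exactly one left descent and one right descent. A *chain* is a product $x_1\cdots x_m$ of links such that the right descent of each $x_i$ is the left descent of $x_{i+1}$.

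**Lemma 2.2.** *The words representing a chain $x=x_1\cdots x_m$ are the concatenations of words representing $x_1,\dots,x_m$. The breadth of $x$ is $c(x)+1$ or $c(x)+2$.*

*Proof.* In such a concatenation, the two letters at each junction are equal. Neither side of a braid relation contains two equal adjacent letters, so no relation applies across a junction. This proves the first assertion.

Hence the left divisors of $x$ are the elements $x_1\cdots x_{i-1}y$, with $y$ a left divisor of $x_i$. The subword property of $W$ then gives the following:

$(*)$ if $z$ left divides $x$ and $z'$ left divides $z$, then every word representing $z$ has a subword representing $z'$.

Suppose that a left divisor $z$ of $x$ equals $z_k\cdots z_1$, with factors alternately in $M_1$ and $M_2$, and $z_1\in M_j$. Removing the $M_j$-tail of $z$ leaves a left divisor of $z_k\cdots z_2$. By $(*)$, it has a decomposition $z'_k\cdots z'_2$ of the same form. By induction, $k$ successive removals of tails exhaust $z$.

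So the breadth $b$ of $x$ is the least length of an alternating decomposition whose rightmost factor lies in $M_1$. Such a decomposition of length $b$ yields a word with at most $b-1$ changes. Conversely, a word with $c$ changes yields one of length at most $c+2$. ∎

For $X\subseteq S$ connected and $s\in X$, we put
$$\theta(X,s)=\Omega_X\,\Omega_{X\setminus s}^{-1},\qquad c(X,s)=c(\theta(X,s)).$$
The element $\theta(X,s)$ lifts the shortest element of the coset $w_XW_{X\setminus s}$. If $\omega_s$ is the fundamental weight of $W_X$ associated with $s$, this coset consists of the elements that send $\omega_s$ to the lowest weight $-\omega_{s^*}$ of its orbit. Thus $\theta(X,s)$ is a link, with right descent $s$ and left descent $s^*$, and it involves every letter of $X$. Reversing its words gives the words of $\theta(X,s^*)$.

**Lemma 2.3.** *The element $\pi=\theta(X,s^*)\,\theta(X,s)$ commutes with $\Omega_{X\setminus s}^2$, and $\Omega_X^2=\pi\,\Omega_{X\setminus s}^2$. For $m\geqslant1$, the power $\pi^m$ is not divisible by $\Delta$, and its depth is $m\,c(X,s)$ or $m\,c(X,s)+1$.*

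*Proof.* We have $\Omega_X^2=\Omega_X\,\theta(X,s)\,\Omega_{X\setminus s}=\theta(X,s^*)\,\Omega_X\,\Omega_{X\setminus s}=\pi\,\Omega_{X\setminus s}^2$. The factors commute because $\Omega_X^2$ is central in $G_X$.

The power $\pi^m$ is a chain of $2m$ links. It has a single left descent, so $\Delta$ does not divide it. Each link contributes at least $c(X,s)$ changes. Alternating an optimal word with its reverse creates no change at the junctions. Hence $c(\pi^m)=2m\,c(X,s)$, and we apply Lemma 2.2. ∎

**Lemma 2.4.**

*(i) We have $c(X,s)>0$ if and only if $X$ is bicoloured.*

*(ii) If $s$ is coloured and $s^*=s$, then $c(X,s)$ is even.*

*(iii) We have $c(X,s)\leqslant k$ if and only if $\omega_s$ can be sent to $-\omega_{s^*}$ by a product of $k+1$ elements, each lying in some $W_Y$ with $Y\subseteq X$ not bicoloured.*

*Proof.* Point (i) holds because all letters of $X$ occur. In (ii), every word begins and ends with $s$. For (iii), a word with at most $k$ changes can be cut into $k+1$ words that are not bicoloured. Conversely, a product as in the statement lies in $w_XW_{X\setminus s}$. Any word representing it contains, as a subword, a reduced word of the shortest element of this coset. ∎

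## 3. The rate function

We now turn the criterion (1) into linear relations between the numbers $c(X,s)$. The translation number used below is the usual one for a cofinal central element. For braids it is the twist number of [13].

**Proposition 3.1.** *Assume that the covering is a Dehornoy structure. Then there is a function $r$ on the subsets of $S$, with $r(\varnothing)=0$, such that $r(X)$ is the sum of the values of $r$ on the connected components of $X$, and*
$$r(X)=c(X,s)+r(X\setminus s)\qquad\text{for every connected }X\text{ and every }s\in X.\tag{2}$$

*Proof.* We have $\Delta o>o$, and each $go$ lies between $\Delta^{-k}o$ and $\Delta^ko$ for large $k$. So there is a unique integer $[g]$ satisfying
$$\Delta^{[g]}o\leqslant go<\Delta^{[g]+1}o.$$
As $\Delta$ is central, we have $[g]+[h]\leqslant[gh]\leqslant[g]+[h]+1$. Hence the limit $\tau(g)=\lim [g^m]/m$ exists, and $\tau(gh)=\tau(g)+\tau(h)$ whenever $g$ and $h$ commute. Also $\tau(\Delta)=1$.

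Let $f(d)$ be the supremum of the integers $k\geqslant0$ satisfying $\operatorname{dpt}(\Delta^k)\leqslant d$. The function $f$ is nondecreasing. By (1), we have $[a]=f(\operatorname{dpt}(a))$ for every $a\in M$ not divisible by $\Delta$. In particular, for $\pi$ as in Lemma 2.3,
$$f(\operatorname{dpt}(\pi^m))=m\,\tau(\pi)+o(m).\tag{3}$$
Take first $X=S$, for which $c(X,s)>0$. Then (3) and the monotonicity of $f$ give a real number $\lambda$ such that $f(d)=\lambda d+o(d)$. For arbitrary $X$ and $s$, relation (3) now yields $\tau(\pi)=\lambda\,c(X,s)$. By Lemma 2.3 we obtain
$$\tau(\Omega_X^2)=\lambda\,c(X,s)+\tau(\Omega_{X\setminus s}^2).$$
Moreover, $\tau(\Omega_X^2)$ is additive over the components of $X$. Since $\tau(\Omega^2)\neq0$, we have $\lambda\neq0$. We put $r(X)=\tau(\Omega_X^2)/\lambda$. ∎

By (2) and Lemma 2.4 (i), the values of $r$ are nonnegative integers, and $r(X)=0$ exactly when no component of $X$ is bicoloured.

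In Sections 4 to 6 we assume that the covering is a Dehornoy structure.

## 4. The simply laced types

In this section the graph is of type $A$, $D$ or $E$ and has at least three vertices.

**Lemma 4.1.** *Every coloured vertex is a leaf.*

*Proof.* Let $X=\{t_1,\dots,t_k\}$ be a path. The element $\theta(X,t_k)$ has the single word $t_1\cdots t_k$, and $\theta(X,t_1)$ has the reverse word. So (2) gives
$$r(t_1,\dots,t_{k-1})=r(t_2,\dots,t_k).\tag{4}$$

If one edge is bicoloured, then all edges are, by (4). Consider in that case a path $X=\{t_1,t_2,t_3\}$. Removing $t_3$ gives $r(X)=2+1$. Since $\theta(X,t_2)=t_2t_1t_3t_2$, removing $t_2$ gives $r(X)=2+0$. Hence no edge is bicoloured.

Now let $t_1,\dots,t_k$ be a minimal bicoloured path. Its ends have opposite colours and its other vertices are uncoloured. If $t_k$ had a further neighbour $t_{k+1}$, then $\{t_2,\dots,t_{k+1}\}$ would be bicoloured by (4), and so would the edge $\{t_k,t_{k+1}\}$. Thus $t_k$ is a leaf, and likewise $t_1$.

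Finally, a path from a coloured vertex $t$ to a vertex of the other colour contains a minimal bicoloured path. The ends of the latter are leaves, so $t$ is one of them. ∎

In type $A$, the two ends must therefore have opposite colours. This is the covering of [7, 1, 11], so we have the following.

**Corollary 4.2.** *In type $A_n$ with $n\geqslant3$, the only Dehornoy structures are the classical one and its image under the flip.*

We shall need one computation in type $D$.

**Lemma 4.3.** *Let $X\subseteq S$ be of type $D_m$, with $m\geqslant5$ odd. Let $e$ be the end of its long arm and $a$ one of its two other leaves. It is impossible that $e$ and $a$ have opposite colours while all other vertices of $X$ are uncoloured.*

*Proof.* Assume the contrary. Then $r(X\setminus e)=r(X\setminus a)=0$, so $c(X,e)=c(X,a)$ by (2). We have $c(X,e)\geqslant2$ by Lemma 2.4 (i) and (ii).

Choose standard coordinates in which $\omega_a=\frac12(1,\dots,1)$. Since $m-1$ is even, an element of $W_{X\setminus e}$ changes the signs of the last $m-1$ coordinates. An element of the symmetric group $W_{X\setminus a}$ then brings the result to the lowest weight $\frac12(-1,\dots,-1,1)$. Thus $c(X,a)\leqslant1$ by Lemma 2.4 (iii), a contradiction. ∎

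We number the vertices of $E_n$ as in [2]. The vertices $1,3,4,\dots,n$ form a path, and $2$ is joined to $4$. The leaves are $1$, $2$ and $n$.

**Proposition 4.4.** *If the type is $E_n$, then $n=7$, the vertices $2$ and $7$ have opposite colours, and all other vertices are uncoloured.*

*Proof.* Only leaves are coloured. By Lemma 4.3 applied to $\{1,\dots,5\}$, the vertices $1$ and $2$ do not have opposite colours. Hence $r(S\setminus n)=0$, and
$$r(S)=c(S,n).\tag{5}$$

Suppose first that $2$ is uncoloured, so that $1$ and $n$ have opposite colours. We shall prove both $r(S)\leqslant2$ and $r(S)\geqslant3$.

Consider the linear form $x=(\,\cdot\,,\omega_1)$ on the orbit $W\omega_n$. The weights where $x$ is maximal form the $W_{S\setminus1}$-orbit of $\omega_n$. Those where it is minimal form the $W_{S\setminus1}$-orbit of the lowest weight. In each type, one $W_{S\setminus n}$-orbit meets both sets:

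- In $E_6$, the values of $x$ are $\frac23,-\frac13,-\frac43$. All three occur on the ten weights that form the vector representation of $D_5$.
- In $E_7$, the values are $1,0,-1$. All three occur on each $W(E_6)$-orbit of size $27$.
- In $E_8$, the orbit is the root system and the extreme values are $\pm2$. They occur on the highest root of $E_7$ and its opposite.

So an element of $W_{S\setminus1}W_{S\setminus n}W_{S\setminus1}$ sends $\omega_n$ to the lowest weight. By Lemma 2.4 (iii) and (5), we have $r(S)\leqslant2$.

On the other hand, the path $S\setminus2$ satisfies $r(S\setminus2)=1$, so $r(S)=c(S,2)+1$. Assume $c(S,2)\leqslant1$. Then, with $\{i,j\}=\{1,n\}$, there is a weight $\mu$ lying both in $W_{S\setminus j}\,\omega_2$ and in $W_{S\setminus i}(-\omega_2)$. It satisfies
$$(\mu,\omega_j-\omega_i)=(\omega_2,\omega_1+\omega_n).$$
The inverse Cartan matrices give the following values.

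| | $(\omega_2,\omega_1+\omega_n)$ | $\lVert\omega_2\rVert^2$ | $\lVert\omega_1-\omega_n\rVert^2$ |
|---|---|---|---|
| $E_6$ | $2$ | $2$ | $4/3$ |
| $E_7$ | $7/2$ | $7/2$ | $3/2$ |
| $E_8$ | $8$ | $8$ | $2$ |

As $\lVert\mu\rVert=\lVert\omega_2\rVert$, each line contradicts the Cauchy–Schwarz inequality. Hence $r(S)\geqslant3$, and this case is impossible.

So $2$ is coloured, and $n$ has the opposite colour. Lemma 4.3 applied to $S\setminus1$, of type $D_{n-1}$, forces $n=7$. If $1$ were coloured, it would have the colour of $2$, and we would obtain $r(S)=c(S,2)+1$. This contradicts (5), since $c(S,2)$ and $c(S,7)$ are both even by Lemma 2.4 (ii). ∎

## 5. The remaining case of $E_7$

We now exclude the two coverings left by Proposition 4.4. Here $\Omega$ is central. We begin by bounding the depth of the powers of $\Delta$.

**Lemma 5.1.** *For $k\geqslant1$, we have $\operatorname{dpt}(\Delta^k)\leqslant2pk+1$.*

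*Proof.* The weight $\omega_7$ is minuscule, and the coefficient of $\alpha_7$ in $2\omega_7$ is $3$. So each word of $\theta(S,7)$ contains the letter $7$ exactly three times, twice at its ends. Hence $c(S,7)\leqslant4$. As $r(S\setminus2)=r(S\setminus7)=0$, relation (2) gives $c(S,2)\leqslant4$ as well.

Let $s$ be the red vertex, so that $S_1=S\setminus s$, and put $\theta=\theta(S,s)$. We have $\Delta^k=\theta^{pk}\,\Omega_{S_1}^{pk}$, and the only right descent of the chain $\theta^{pk}$ is $s$. So $\Delta^k$ and $\theta^{pk}$ have the same depth. The latter has a word with at most $4pk$ changes, and we apply Lemma 2.2. ∎

Let $\Sigma$ be an oriented surface which is a regular neighbourhood of simple closed curves $C_1,\dots,C_7$. These meet once when the corresponding vertices are adjacent, and are disjoint otherwise. Sending each generator to the right Dehn twist along its curve defines a homomorphism $\rho$ from $G$ to the mapping class group of $\Sigma$. We use two known facts.

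- The surface $\Sigma$ has two boundary components, and $\rho(\Omega)$ is a product of positive powers of the twists along them [14, 12].
- The homomorphism $\rho$ is not injective [16].

Let $\Sigma_0$ be a regular neighbourhood of $C_2\cup C_4\cup C_5\cup C_6\cup C_7$. The curves $C_2,C_5,C_7$ cut $\Sigma_0$ into two pieces, each containing one component of $\partial\Sigma_0$. The curve $C_3$ crosses only one piece, and $C_1$ misses both. So one component $D$ of $\partial\Sigma_0$ is a component of $\partial\Sigma$. Let $T$ be the twist along $D$.

For $i=2,7$, choose a properly embedded arc $\gamma_i$ that crosses the annulus around $C_i$ and misses the other curves. These two arcs are disjoint, and each has exactly one end on $D$.

We use the Nielsen–Thurston action [15]. Fix a lift $\widetilde D$ of $D$ to the universal cover of $\Sigma$. The boundary of the compactified cover, with the closure of $\widetilde D$ removed, is a line $L$. The lifts fixing $\widetilde D$ pointwise define an action of the mapping class group on $L$ by increasing homeomorphisms. For a suitable orientation of $L$, every right Dehn twist $t$ satisfies $t(x)\geqslant x$ for all $x$. The twist $T$ acts without fixed point, as a generating deck transformation of the stabilizer of $\widetilde D$.

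The lifts of $\gamma_2$ and $\gamma_7$ that start on $\widetilde D$ are disjoint and alternate along $\widetilde D$. Their other ends form an increasing sequence $(P_j)_{j\in\mathbb Z}$ in $L$, with $TP_j=P_{j+2}$. A twist along a curve disjoint from $\gamma_i$ fixes the ends of these lifts of $\gamma_i$. So we may choose the numbering in such a way that $G_1$ fixes $P_j$ for even $j$, and $G_2$ fixes $P_j$ for odd $j$.

**Lemma 5.2.** *For all $j$, we have $\Omega P_j\geqslant P_{j+4}$.*

*Proof.* Write $\rho(\Omega)=T^eT'$, where $T'$ is a positive power of the twist along the other boundary component. It suffices to show $e\geqslant2$.

The element $\Omega^2$ is the $18$th power of the product of the seven generators [3]. So it has a word containing $(2\,4\,5\,6\,7)^{18}$ as a subword. By the chain relation [9], the image of $(2\,4\,5\,6\,7)^6$ is the product of the twists along the two components of $\partial\Sigma_0$. As every generator moves points weakly to the right, we obtain $\Omega^2x\geqslant T^3x$ for all $x\in L$. Taking for $x$ a fixed point of $T'$ gives $2e\geqslant3$. ∎

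The first step of the next proof is a geometric form of the distribution of powers of $\Delta$ among the factors of a splitting in [11].

**Proposition 5.3.** *There is no Dehornoy structure in type $E_7$.*

*Proof.* Let $g=a\Delta^{-k}$ be negative. By Lemma 5.1 we have $\operatorname{dpt}(a)\leqslant2pk$, hence $a\in(M_1M_2)^{2pk}M_1$. If $j$ is even and $x\leqslant P_j$, then every element of $M_2$ sends $x$ below $P_{j+1}$, and so every element of $M_1M_2$ sends $x$ strictly below $P_{j+2}$. Using Lemma 5.2, we obtain
$$aP_0<P_{4pk}\leqslant\Delta^kP_0,$$
that is, $gP_0<P_0$. Thus no element of $\ker\rho$ lies in $N$ or in $N^{-1}$, and therefore $\ker\rho\subseteq G_1$.

Take $h\neq1$ in $\ker\rho$. It belongs to every conjugate of $G_1$. By [5], there is a least parabolic subgroup containing $h$, where parabolic means conjugate to some $G_X$. This subgroup is nontrivial and is contained in every conjugate of $G_1$. Hence $G_1$ contains all conjugates of some generator. Then $W_{S_1}$ contains all reflections of $W$, which is absurd. ∎

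## 6. The type $F_4$

The vertices are $1,2,3,4$, and the edge $\{2,3\}$ has label $4$. We write $r(123)$ for $r(\{1,2,3\})$, and so on. The map $i\mapsto5-i$ is a symmetry of the graph. In the coordinates of [2], the simple roots are
$$e_2-e_3,\qquad e_3-e_4,\qquad e_4,\qquad \tfrac12(e_1-e_2-e_3-e_4).$$

**Lemma 6.1.** *The word $123$ has at most one change. If it has one, then $r(123)$ equals $4$ when $\{2,3\}$ is bicoloured, and $2$ otherwise. The symmetric statements hold for $234$.*

*Proof.* Put $X=\{1,2,3\}$. The only word of $\theta(X,1)$ is $12321$, and $r(23)$ equals $2$ or $0$ according as $\{2,3\}$ is bicoloured or not. This gives the stated values, and gives $r(X)=6$ if $123$ has two changes. In the latter case, $\theta(X,2)=2132132$ and $r(13)=0$ yield $r(X)\leqslant4$, a contradiction. ∎

The words of $\theta(S,1)$ correspond to the descending paths from the highest root to the lowest root through the long roots. Such a path changes sign at $\alpha_1$ or at $\alpha_2$. Following the twelve positive long roots, we find the words $u\,t\,\bar v$, where $\bar v$ is the reverse of $v$ and either

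- $t=1$ and $u,v\in\{1232432,\ 1234232\}$, or
- $t=2$ and $u,v\in\{1232143,\ 1232413,\ 1232431,\ 1234213,\ 1234231\}$.

We record three consequences.

(a) The letter $4$ occurs exactly twice. Both $2$ and $3$ occur before, between and after these two occurrences.

(b) Every word contains $232323232$ as a subword.

(c) For $t=1$, the letter $1$ occurs exactly three times, twice at the ends.

**Proposition 6.2.** *There is no Dehornoy structure in type $F_4$.*

*Proof.* By Lemma 6.1, up to the symmetry of the graph, one of the following four cases occurs. In the first three, the word $1234$ has exactly one change.

*Case 1: the vertex $1$ is the only one of its colour, and $2$ or $3$ has the other colour.* By (c), we have $r(S)=c(S,1)+r(234)\leqslant4+0$. The symmetric form of (a) gives $c(S,4)\geqslant4$. Hence $r(S)=c(S,4)+r(123)>4$, a contradiction.

*Case 2: the edge $\{2,3\}$ is bicoloured.* By (b), we have $r(S)=c(S,1)+r(234)\geqslant8+4$. On the other hand, $r(S)=c(S,2)$, as $\{3,4\}$ is not bicoloured. The word $(1234)^6$ represents $\Omega$ and has $11$ changes. It contains a word of $\theta(S,2)$ as a subword, so $r(S)\leqslant11$, a contradiction.

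*Case 3: the vertices $1$ and $4$ have opposite colours, and $2$, $3$ are uncoloured.* The word with $u=v=1232143$ has two changes, so $c(S,2)=r(S)=c(S,1)\leqslant2$.

The orbit of $\omega_2=(2,1,1,0)$ consists of its signed permutations. The group $W_{S\setminus4}$ preserves the form $x_1$, and $W_{S\setminus1}$ preserves the form $x_1+x_2$. On the orbit, $x_1=2$ implies $x_1+x_2>0$, and $x_1+x_2=3$ implies $x_1>0$. So the form preserved by either group is positive on the orbit of $\omega_2$ under the other group, and negative on that of $-\omega_2$. Hence no product of three factors taken alternately in these groups sends $\omega_2$ to $-\omega_2$. This contradicts Lemma 2.4 (iii).

*Case 4: the vertices $1$ and $4$ have the same colour, $2$ has the other colour, and $3$ is uncoloured or has the colour of $2$.* We have $r(S)=c(S,1)+2$, which is even by Lemma 2.4 (ii). If $3$ is coloured, then $r(S)=c(S,2)+r(34)=c(S,2)+1$ is odd. So $3$ is uncoloured, and $r(S)=c(S,2)$.

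By (a), every word of $\theta(S,1)$ contains the subword $1242421$, so $r(S)\geqslant8$. Now consider the sequence
$$(2,1,1,0)\to(2,1,-1,0)\to(1,0,2,1)\to(1,0,-2,1)\to(-1,0,2,1)$$
$$\to(-1,0,-2,-1)\to(-2,-1,1,0)\to(-2,-1,-1,0).$$
The first, third, fifth and seventh steps change signs of the last two coordinates, so they are performed in $W_{\{2,3\}}$. The second step applies the reflections $4$ and $1$ in turn, the fourth applies $1$, $3$ and $4$ in turn, and the sixth applies $1$ and $4$ in turn. These three steps are performed in $W_{\{1,3,4\}}$. By Lemma 2.4 (iii) we have $c(S,2)\leqslant6$, a contradiction. ∎

The theorem follows from Propositions 4.4, 5.3 and 6.2.

## 7. A covering of type $B_3$

Denote the generators of type $B_3$ by $\sigma_0,\sigma_1,\sigma_2$, with label $4$ on the edge $\{\sigma_0,\sigma_1\}$. The covering $S_1=\{\sigma_0\}$, $S_2=\{\sigma_1,\sigma_2\}$ is singled out in [10] as an undecided candidate. With the conventions of Section 1, it can be excluded directly.

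**Proposition 7.1.** *This covering is not a Dehornoy structure.*

*Proof.* The element $\theta=\theta(S,\sigma_1)=\Omega(\sigma_0\sigma_2)^{-1}$ commutes with $\sigma_0$ and $\sigma_2$. The only right descent of $\theta^p$ is $\sigma_1$. For $j\geqslant0$, the $M_1$-tail of $\theta^p\sigma_2^j\sigma_0^p$ is therefore $\sigma_0^p$. The next tail is $y\sigma_2^j$, where $y\neq1$ is the $M_2$-tail of $\theta^p$. So the depth does not depend on $j$.

Taking $j=p-1$ and $j=p$, we obtain $\operatorname{dpt}(\sigma_2^{-1}\Delta)=\operatorname{dpt}(\Delta)$. Thus $\sigma_2^{-1}$ is not negative. As $\sigma_2$ is not negative and does not lie in $G_1$, the last condition of Definition 1.2 fails. ∎

This argument does not apply when $S_1$ and $S_2$ are exchanged. We leave that case open, together with the candidates of type $D$ proposed in [10]. For background on the orderings of braid groups, see [8].
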